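\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathbb{I}}

\begin{document}
\title{Exact solvability criteria for Riccati type parabolic equations with distributional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study for which distributions $f$ the Riccati type equation
$$u_t-\dv(A(x,t)\nabla u)=|\nabla u|^q+f$$
has a weak solution with zero boundary values in a Reifenberg flat cylinder. No sign or smallness condition is imposed on $f$. For $1<q<2$, a solution exists if and only if one inequality, tested on solutions of Fokker--Planck equations, holds. For every $q>1$, a refinement of this inequality gives the exact extremal parameter of the family of data $\lambda f$. The latter result rests on a flexibility theorem: if $q\geq\frac{N+2}{N+1}$, every strict supersolution is a weak limit of solutions. The stationary equation is treated as well.
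\end{abstract}

\section{Introduction and main results}
The aim of this article is to describe the data $f$ for which one can solve
\begin{equation}\label{P}
\left\{\begin{array}{l}
u_t-\dv(A(x,t)\nabla u)=|\nabla u|^q+f\quad\text{in }\Omega\times(0,T),\\
u=0\quad\text{on }(\partial\Omega\times(0,T))\cup(\Omega\times\{0\}).
\end{array}\right.
\end{equation}
Here $q>1$, $\Omega\subset\R^N$ is a bounded domain, $N\geq2$, and $A$ is a measurable matrix with
$$|A(x,t)\xi|\leq\Lambda_1|\xi|,\qquad A(x,t)\xi\cdot\xi\geq\Lambda_2|\xi|^2 .$$
We work under the hypotheses of Q.-H. Nguyen's existence theorem \cite[Theorem 1.5]{N1}. Thus $\Omega$ is $(\delta,R_0)$-Reifenberg flat: for $x\in\partial\Omega$ and $r\leq R_0$ there is a unit vector $e$ with
$$B_r(x)\cap\{(y-x)\cdot e>\delta r\}\subset B_r(x)\cap\Omega\subset\{(y-x)\cdot e>-\delta r\}.$$
Moreover, for all balls $B$ of radius $r\leq R_0$ and all intervals $J$ of length $r^2$,
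$$\fint_{B\times J}\Big|A(x,t)-\fint_BA(y,t)dy\Big|^{s_0}dxdt\leq\delta^{s_0}.$$
The exponent $s_0=s_0(N,\Lambda_1,\Lambda_2)$ is that of \cite{N1}, and $\delta=\delta(N,\Lambda_1,\Lambda_2,q)$ is a small number fixed in Section 2. These assumptions are in force in all statements.

We write $n=N+2$, $q'=q/(q-1)$, $c_q=(q-1)q^{-q'}$ and
$$D=\Omega\times[0,T),\qquad\partial^*D=\overline D\setminus D,\qquad V=L^q(0,T;W^{1,q}_0(\Omega)).$$
For $u\in L^1(0,T;W^{1,1}_0(\Omega))$, let $Lu$ be the functional
$$\langle Lu,\varphi\rangle=\int_D(-u\varphi_t+A\nabla u\cdot\nabla\varphi),\qquad\varphi\in C^1_c(D).$$
A \emph{solution} of \eqref{P} is a function $u\in V$ with $Lu=|\nabla u|^q+f$. Test functions need not vanish at $t=0$, so an initial value $\sigma$ is accounted for by adding $\sigma\otimes\delta_{\{t=0\}}$ to $f$.

For $z=(x,t)$, let $Q_\rho(z)$ be the open ball of the metric $d(z,z')=\max\{|x-x'|_\infty,|t-t'|^{1/2}\}$. For a finite measure $\mu$ we define the Wolff potential and an associated quasi-norm by
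$$\theta_\mu(z,\rho)=\frac{|\mu|(Q_\rho(z))}{\rho^{n-q'}},\qquad
\W^h\mu(z)=\int_0^h\theta_\mu(z,\rho)^{q-1}\frac{d\rho}{\rho},\qquad
[\mu]=\sup_{\R^{N+1}}(\W^1\mu)^{\frac1{q-1}}.$$
A finite measure on $D$ is called \emph{diffuse} if it is absolutely continuous with respect to a measure $\lambda\geq0$ with $[\lambda]<\infty$. Diffuse measures form a vector lattice containing $L^1(D)$. This is the Wolff potential form of absolute continuity with respect to the capacity $\operatorname{Cap}_{\mathcal G_1,q'}$ of \cite{N1}; capacities will not be needed. Our class of data is
$$\mathcal D_q=\{Lv+\mu:\ v\in V,\ \mu\text{ diffuse}\}.$$
It contains $\dv F$ for all $F\in L^q(D,\R^N)$. Restricting to $\mathcal D_q$ loses nothing, since $f=Lu-|\nabla u|^q\in\mathcal D_q$ whenever \eqref{P} has a solution.

Our criteria involve the adjoint operator $L^*\phi=-\phi_t-\dv(A^{T}\nabla\phi)$. For a bounded vector field $E$, let $\phi_E$ be the energy solution of
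$$L^*\phi_E=-\dv E,\qquad\phi_E=0\ \text{ on }\partial^*D.$$
It is continuous on $\overline D$. For $f=Lv+\mu\in\mathcal D_q$ we put $\langle f,\phi_E\rangle=\int\nabla v\cdot E+\int\phi_Ed\mu$, which does not depend on the decomposition of $f$ (see Section 2). For a bounded vector field $\beta$, let $m_\beta\geq0$ be the solution of the Fokker--Planck problem
$$L^*m+\dv(m\beta)=0,\qquad m=1\ \text{ on }\partial^*D.$$
Note that $m_\beta-1=\phi_E$ with $E=m_\beta\beta$. The first theorem settles the subquadratic case.

\begin{theorem}\label{T1}
Let $1<q<2$ and $f\in\mathcal D_q$. Problem \eqref{P} has a solution if and only if
\begin{equation}\label{S}
\mathcal S(f):=\sup_{\beta\in L^\infty(D,\R^N)}\Big\{\langle f,m_\beta-1\rangle-c_q\int_D|\beta|^{q'}m_\beta\Big\}<\infty .
\end{equation}
In that case $\mathcal S(f)$ is the minimum of $\int_D|\nabla u|^q$ over all solutions.
\end{theorem}

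In particular, for $q<2$ the solvable data form a convex set. For $q>2$, condition \eqref{S} is still necessary but is no longer sufficient, even after multiplying $f$ by a small constant (Remark \ref{example}). The following refinement works for all exponents.

\begin{theorem}\label{T2}
Let $q>1$ and $f\in\mathcal D_q$. Consider the condition: there is $0\leq h\in L^1(D)$ such that
\begin{equation}\label{S2}
\langle f,\phi_E\rangle\leq c_q\int_D|E|^{q'}m^{1-q'}+\int_Dh\,(m-\phi_E)_+
\end{equation}
for all $E\in L^\infty(D,\R^N)$ and all $m\in L^\infty(D)$ with positive infimum.
\begin{description}
\item[a.] If \eqref{P} has a solution, then this condition holds.
\item[b.] If this condition holds, then \eqref{P} with datum $\lambda f$ has a solution for every $0\leq\lambda<1$.
\end{description}
Hence, if $\lambda^*$ is the supremum of the $\lambda\geq0$ for which $\lambda f$ satisfies the condition, the problem with datum $\lambda f$ is solvable for $0\leq\lambda<\lambda^*$ and unsolvable for $\lambda>\lambda^*$.
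\end{theorem}

Let us compare these results with earlier ones. In \cite{N1,N2}, problem \eqref{P} is solved for $f=\dv F+\mu+\sigma\otimes\delta_{\{t=0\}}$ when $F$, $|\mu|$ and $|\sigma|$ are small in capacitary norms. For stationary equations, capacitary conditions go back to Hansson, Maz'ya and Verbitsky \cite{HMV}; see \cite{Ph} for quasilinear operators. They are necessary only up to a constant factor, and only for nonnegative data. For sign-changing distributions, \cite{MP,NP} characterize solvability, again up to constants, within prescribed Morrey or multiplier classes of solutions. For the stationary equation with $q=2$, Jaye, Maz'ya and Verbitsky \cite{JMV} obtain local solutions for form bounded distributions with the sharp constant, through the link with Schr\"odinger operators. That link is absent when $q\neq2$. To our knowledge, Theorems \ref{T1} and \ref{T2} are new even for the heat operator in a ball. Their model is the duality criterion of Baras and Pierre \cite{BP} for the source term $u^q$ and nonnegative data.

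Convex duality with Fokker--Planck equations is a familiar tool in stochastic control and mean field games, see for instance \cite{CGPT}. It produces only an inequality in place of the equation, and our main task is to pass from the one to the other. We call $v\in V$ a \emph{supersolution} if
$$\eta_v:=Lv-f\ \text{ is a finite measure on $D$ and }\ \eta_v\geq|\nabla v|^q .$$
We call it \emph{strict} if in addition $\eta_v$ is diffuse and $\eta_v\geq(1+\varepsilon)|\nabla v|^q$ for some $\varepsilon>0$.

\begin{theorem}\label{T3}
Let $q\geq\frac n{n-1}$, and suppose that \eqref{P} has a strict supersolution. Then it has infinitely many solutions, and the following hold.
\begin{description}
\item[a.] For every strict supersolution $v$ there are solutions $u_j$ with $u_j\rightharpoonup v$ in $V$ and $\int_D|\nabla u_j|^q\to\eta_v(D)$.
\item[b.] If $q<2$, the weak limits in $V$ of sequences of solutions are exactly the supersolutions.
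\end{description}
\end{theorem}

The exponent $\frac n{n-1}=\frac{N+2}{N+1}$ is optimal: below it, weak limits of solutions are solutions, by the compactness recalled in Section 2. The passage from supersolutions to solutions was studied for stationary problems by Lions \cite{Li}, with regular data, and by Alaa and Pierre \cite{AP}. Nonuniqueness was known for $q=2$ \cite{ADP}, and through self-similar examples for $\frac{N+2}{N+1}<q<2$ \cite{BSW}. The iteration that proves Theorem \ref{T3} follows the philosophy of convex integration \cite{DS}, with concentration in place of oscillation as in \cite{MS}. Here every perturbation must preserve a pointwise inequality around a gradient that is merely in $L^q$.

Finally, we consider the stationary problem
\begin{equation}\label{E}
-\dv(A(x)\nabla u)=|\nabla u|^q+f\quad\text{in }\Omega,\qquad u\in W^{1,q}_0(\Omega).
\end{equation}
The definitions are the same with $t$ deleted, $D=\Omega$ and $n=N$.

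\begin{theorem}\label{T4}
Let $N\geq3$. Theorems \ref{T1}, \ref{T2} and \ref{T3} hold for \eqref{E}. Moreover, for every $q>1$ the condition in Theorem \ref{T2} may be replaced by $\mathcal S(f)<\infty$, and the restriction $q<2$ in Theorem \ref{T3}\,b may be dropped.
\end{theorem}

\begin{remark}\rm
For \eqref{E} with $q=2$ and $A=I$, the choice $m=\zeta^2$, $\beta=\nabla\log m$ turns the expression in \eqref{S} into the Schr\"odinger form $\langle f,\zeta^2-1\rangle-\int|\nabla\zeta|^2$. For $q\geq2$ we do not decide solvability at the single value $\lambda=\lambda^*$. The solutions of Theorem \ref{T3} are weak solutions in the sense of \cite{N1}, and no further regularity is claimed for them.
\end{remark}

\section{Potential estimates for linear parabolic equations}
This section collects the linear tools. Constants $C,c>0$ may depend on $N,q,\Lambda_1,\Lambda_2,\Omega,T,R_0$. Functions and measures on $D$ are extended by zero, and $\|\mu\|$ is the total variation of $\mu$.

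\subsection{Known results}
Fix $1<s<\min\{q,\frac n{n-1}\}$ and put $V_s=L^s(0,T;W^{1,s}_0(\Omega))$. The complement of $\Omega$ satisfies a measure density condition, so a function $u\in V_s$ with $\nabla u\in L^q$ belongs to $V$. The first three facts below are classical \cite{Ar,LSU}.

\medskip\noindent\textbf{(F1)} If $g\in L^\infty$ and $E\in L^{s'}$, the solution of $L^*\phi=g-\dv E$ vanishing on $\partial^*D$ satisfies a H\"older estimate on $\overline D$. By duality, each finite measure $\mu$ on $D$ determines $\G\mu\in V_s$ with $L\G\mu=\mu$ and
\begin{equation}\label{dual}
\int(g\,\G\mu+E\cdot\nabla\G\mu)=\int\phi\,d\mu .
\end{equation}
Being adjoint to a compact operator, $\G$ maps bounded, vaguely convergent sequences to strongly convergent sequences in $V_s$. This holds for every $1<s<\frac n{n-1}$.

\medskip\noindent\textbf{(F2)} If $\beta$ and $g\geq0$ are bounded and $c\geq0$ is a constant, the problem $L^*m+\dv(m\beta)=g$, $m=c$ on $\partial^*D$, has a unique energy solution. It is nonnegative and continuous on $\overline D$.

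\medskip\noindent\textbf{(F3)} The kernel of $\G$ satisfies $0\leq G(z,z')\leq Cd(z,z')^{2-n}$. If $K\subset D$ is compact, there is $\rho_K>0$ such that, for $z\in K$ and $\rho\leq\rho_K$, we have $G\geq c\rho^{2-n}$ on $(Q_\rho(z)+(0,3\rho^2))\times(Q_\rho(z)\cap D)$.

\medskip\noindent\textbf{(F4)} Given $K_0$, the following holds if $\delta$ is small. The operator $L$ is injective on $V_s$. For $R\in L^q(D,\R^N)$ and a finite measure $\mu$, the equation $Lu=\dv R+\mu$ has a solution $u=\G(\dv R+\mu)\in V_s$, and
\begin{equation}\label{weighted}
\int_D|\nabla u|^q\omega\leq C\int_D\big(|R|^q+(\mathcal M_1\mu)^q\big)\omega,\qquad\mathcal M_1\mu(z)=\sup_{\rho>0}\frac{|\mu|(Q_\rho(z))}{\rho^{n-1}},
\end{equation}
for every parabolic $\mathbf A_1$ weight $\omega$ with constant at most $K_0$.

\medskip
In (F4), injectivity is contained in \cite[Theorem 1.3]{N1}. The estimate with $R=0$ is proved in \cite{N2} for all $\mathbf A_\infty$ weights (Theorem 2.20 in the numbering quoted in \cite{N1}). The case $\mu=0$ follows from the $\mathbf A_q$ theorem of Choi and Kim \cite[Theorem 3.1]{CK}, applied to $e^{-\lambda t}u$ with $\lambda$ large. We take for $K_0=K_0(N)$ a bound for the $\mathbf A_1$ constants of the weights $(1+d(\cdot,z)/\rho)^{1-n}$, and this fixes $\delta$.

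For $f=Lv+\mu\in\mathcal D_q$, the function $U=v+\G\mu$ is the only solution of $LU=f$ in $V_s$, and \eqref{dual} gives $\langle f,\phi_E\rangle=\int\nabla U\cdot E$. We keep this meaning of $U$. Every supersolution $u$ equals $U+\G\eta_u$.

\subsection{Estimates in terms of Wolff potentials}
We begin with some elementary properties. The functional $[\cdot]$ is monotone and homogeneous, $[\cdot]^{\min\{1,q-1\}}$ is subadditive, and $\|\mu\|\leq C[\mu]$ for measures on $D$. H\"older's inequality gives $[\,|g_1|^{q-1}g_2]\leq[\,|g_1|^q]^{1/q'}[\,|g_2|^q]^{1/q}$. For $h,h',\alpha>0$ we have
\begin{gather}
\W^h\mu\leq\W^{h'}\mu+C(h,h')\|\mu\|^{q-1},\label{W1}\\
\sup_{\R^{N+1}}\W^h\mu\leq C\sup_K\W^{2h}\mu\quad\text{if $\mu$ is carried by a compact set }K,\label{W2}\\
\int_0^h\Big(\sum_{j\geq0,\ 2^j\rho\leq h}2^{-j\alpha}\theta_\mu(z,2^j\rho)\Big)^{q-1}\frac{d\rho}\rho\leq C_\alpha\W^h\mu(z).\label{W3}
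\end{gather}
For \eqref{W2}, compare $z$ with a nearest point of $K$. For \eqref{W3}, bound the sum by $C\sup_j2^{-j\alpha/2}\theta_\mu(z,2^j\rho)$.

\begin{lemma}\label{pieces}
Let $\nu\geq0$ be a finite measure on $D$.
\begin{description}
\item[a.] If $\nu$ is diffuse and $\tau>0$, there is a compact $K\subset D$ such that $\nu(D\setminus K)<\tau$ and $\sup\W^h(\nu|_K)\to0$ as $h\to0$.
\item[b.] If $\W^1\nu<\infty$ holds $\nu$-a.e., then $\nu$ is diffuse.
\end{description}
\end{lemma}
\begin{proof}
Let $\nu\ll\lambda$ with $[\lambda]<\infty$. By Egorov's theorem we can choose $K$ so that, on $K$, the density $d\nu/d\lambda$ is bounded and $\W^h\lambda\to0$ uniformly. Then \eqref{W2} gives \textbf{a}. In \textbf{b}, $\nu$ is carried by countably many compact sets $K_j$ on each of which $\W^1\nu$ is bounded. By \eqref{W1} and \eqref{W2}, $[\nu|_{K_j}]<\infty$. Take $\lambda=\sum\epsilon_j\nu|_{K_j}$ with small $\epsilon_j>0$.
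\end{proof}

Put $\I^h\mu(z)=\int_0^h|\mu|(Q_\rho(z))\rho^{-n}d\rho$. We use Wolff's inequality \cite{HW}, in the parabolic form given by \cite[Section 4]{N2}:
\begin{equation}\label{wolff}
\int_{\R^{N+1}}(\I^h\mu)^q\leq C\int\W^{4h}\mu\,d|\mu| .
\end{equation}

\begin{lemma}\label{riesz}
We have $\sup\W^h\big((\I^h\mu)^q\big)\leq C(\sup\W^{8h}\mu)^q$ for all $h>0$.
\end{lemma}
\begin{proof}
Let $S=\sup\W^{8h}\mu$, so that $\theta_\mu(z,\rho)^{q-1}\leq CS$ for $\rho\leq4h$. If $\rho\leq h$, then on $Q_\rho(z)$
$$\I^h\mu\leq\I^\rho(\mu|_{Q_{2\rho}(z)})+C\rho^{1-q'}\Sigma,\qquad\Sigma=\sum_{j\geq0,\ 2^j\rho\leq4h}2^{-j(q'-1)}\theta_\mu(z,2^j\rho).$$
By \eqref{wolff} and $q(q'-1)=q'$, we get $\theta_{(\I^h\mu)^q}(z,\rho)\leq CS\theta_\mu(z,2\rho)+C\Sigma^q\leq CS\Sigma$. Now apply \eqref{W3}.
\end{proof}

\begin{proposition}\label{linear}
If $u=\G(\dv R+\mu)$, then $[\,|\nabla u|^q]\leq C\big([\,|R|^q]+[\mu]^q\big)$.
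\end{proposition}
\begin{proof}
Let $g=(|R|^q+(\mathcal M_1\mu)^q)\chi_D$. Since $\mathcal M_1\mu\leq C\I^1\mu+C\|\mu\|$, Lemma \ref{riesz} and \eqref{W1} give $[g]\leq C([\,|R|^q]+[\mu]^q)$. For $\rho\leq1$, estimate \eqref{weighted} with $\omega=(1+d(\cdot,z)/\rho)^{1-n}$ yields
$$\theta_{|\nabla u|^q}(z,\rho)\leq C\sum_{j\geq0,\ 2^j\rho\leq1}2^{-j(q'-1)}\theta_g(z,2^j\rho)+C\rho^{q'-1}\|g\|_{L^1}.$$
By \eqref{W3}, $[\,|\nabla u|^q]\leq C[g]$.
\end{proof}

In the parabolic case, the hypothesis of the next lemma means $q<2$.

\begin{lemma}\label{auto}
Assume $n-q'<N$. If $w\in V$ and $Lw=\zeta$ is a finite measure, then $\zeta$ is diffuse.
\end{lemma}
\begin{proof}
Let $\lambda=|\zeta|$ and fix $\max\{0,n-q'\}<\alpha<N$. Choose $\epsilon>0$ and a power of two $B$ with $2^{1+\alpha}\epsilon+2^\alpha B^{\alpha-N}\leq\frac12$. The Besicovitch differentiation theorem holds for the boxes $Q_\rho(z)$, see \cite[Chapter I]{Gu}. Hence $\lambda$ is carried by countably many compact sets $K\subset D\cap\operatorname{supp}\lambda$ with the following property, possibly after changing the sign of $w$: there is $\rho_0>0$ such that
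$$Q_{\rho}(z)\subset\Omega\times(-\infty,T),\qquad\zeta^-(Q_\rho(z))\leq\epsilon\lambda(Q_\rho(z))\qquad(z\in K,\ \rho\leq\rho_0).$$
By Lemma \ref{pieces}\,b, it is enough to prove $\int_K\W^1\lambda\,d\lambda<\infty$. Constants may now depend on $K$ and $\lambda$.

Let $\rho_k=2^{-k}\rho_0$, and let $K_k$ be the set of $z\in K$ such that
\begin{equation}\label{record}
\rho_j^{-\alpha}\lambda(Q_{\rho_j}(z))\leq\rho_k^{-\alpha}\lambda(Q_{\rho_k}(z))\quad\text{for all }0\leq j\leq k .
\end{equation}
Given $z\in K$ and $i\geq0$, let $k\leq i$ be the last index with $z\in K_k$. Then $\theta_\lambda(z,\rho_i)\leq2^{-(i-k)(\alpha+q'-n)}\theta_\lambda(z,\rho_k)$. Let $Z_k$ be a maximal $\rho_k$-separated subset of $K_k$, and let $2^{k_0}=2B$. Summing the geometric series and using \eqref{record} with $j=k-1$, we obtain
\begin{equation}\label{sum}
\int_K\W^1\lambda\,d\lambda\leq C+C\sum_{k\geq k_0}\int_{K_k}\theta_\lambda(\cdot,\rho_k)^{q-1}d\lambda\leq C+C\sum_{k\geq k_0}\sum_{z\in Z_k}\rho_k^n\Big(\frac{\lambda(Q_{\rho_k}(z))}{\rho_k^{n-1}}\Big)^q .
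\end{equation}

Fix $k\geq k_0$, $\rho=\rho_k$ and $z=(x_0,t_0)\in Z_k$. Take smooth cutoffs $\chi$ and $\psi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and $[-1,1]^N$, and supported in $(-2,2)$ and $(-2,2)^N$. Put
$$\varphi=\chi\Big(\frac{t-t_0}{\rho^2}\Big)\Big(\psi\Big(\frac{x-x_0}\rho\Big)-B^{-N}\psi\Big(\frac{x-x_0}{B\rho}\Big)\Big).$$
By \eqref{record} and the choice of $\epsilon$ and $B$,
$$\int\varphi\,d\zeta\geq\lambda(Q_\rho(z))-2\zeta^-(Q_{2\rho}(z))-B^{-N}\lambda(Q_{2B\rho}(z))\geq\tfrac12\lambda(Q_\rho(z)).$$
The function $\varphi_t$ has zero mean in $x$ for every $t$. We may therefore estimate $\int w\varphi_t$ by the spatial Poincar\'e inequality, and the equation $Lw=\zeta$ gives
\begin{equation}\label{avg}
\rho^{1-n}\lambda(Q_\rho(z))\leq C\fint_{Q_{2B\rho}(z)}|\nabla w| .
\end{equation}

Next let $2\leq j\leq k$ and $y\in\R^{N+1}$. The boxes $Q_{\rho_k}(z)$ with $z\in Z_k\cap Q_{\rho_j}(y)$ have bounded overlap and lie in $Q_{2\rho_j}(y)$. By \eqref{record}, each has $\lambda$-measure at least $2^{-(k-j+2)\alpha}\lambda(Q_{2\rho_j}(y))>0$. So there are at most $C2^{(k-j)\alpha}$ of them. As $\alpha<n$, this gives the Carleson condition
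$$\sum_{k\geq j}\ \sum_{z\in Z_k\cap Q_{\rho_j}(y)}\rho_k^n\leq C\rho_j^n .$$
By \eqref{avg} and the Carleson embedding theorem, the last double sum in \eqref{sum} is at most $C\int|\nabla w|^q$.
\end{proof}

\section{Duality and Riccati type equations with subquadratic growth}
We first translate conditions \eqref{S} and \eqref{S2} into statements about supersolutions.

\begin{lemma}\label{duality}
Let $q>1$ and $f\in\mathcal D_q$.
\begin{description}
\item[a.] A supersolution exists if and only if $\mathcal S(f)<\infty$. In that case $\mathcal S(f)$ is the minimum of $\eta_u(D)$ over all supersolutions $u$.
\item[b.] A supersolution with $\eta_u\in L^1(D)$ exists if and only if \eqref{S2} holds for some $0\leq h\in L^1(D)$.
\end{description}
\end{lemma}
\begin{proof}
Recall that $|p|^q=\sup_\beta(\beta\cdot p-c_q|\beta|^{q'})$. Let $u$ be a supersolution, let $m\geq0$ and $\beta$ be bounded Borel functions, and put $E=m\beta$. By \eqref{dual},
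$$\langle f,\phi_E\rangle=\int m\beta\cdot\nabla u-\int\phi_Ed\eta_u\leq c_q\int|\beta|^{q'}m+\int(m-\phi_E)d\eta_u .$$
The choice $m=m_\beta$ gives $\mathcal S(f)\leq\eta_u(D)$. If $\eta_u\in L^1$, we also get \eqref{S2} with $h=\eta_u$.

For the converses, consider
$$\Psi(\eta;m,E)=\int\big(E\cdot\nabla U-c_q|E|^{q'}m^{1-q'}\big)+\int(\phi_E-m)\,d\eta,\qquad E\in L^\infty,\quad\inf m>0.$$
In case \textbf{a}, let $m$ range over $C(\overline D)$, and $\eta$ over the weak-$*$ compact set of nonnegative measures on $\overline D$ with mass at most $\mathcal S(f)$. Note that $\mathcal S(f)\geq0$. Given $(m,E)$, put $\tau=\max(m-\phi_E)>0$ and $\beta=E/(\phi_E+\tau)$. Then $m\leq\phi_E+\tau=\tau m_\beta$, and hence
$$\min_\eta\Psi\leq\tau\Big(\langle f,m_\beta-1\rangle-c_q\int|\beta|^{q'}m_\beta-\mathcal S(f)\Big)\leq0 .$$
In case \textbf{b}, let $m$ range over $L^\infty$, and $\eta$ over the weakly compact set $\{0\leq\eta\leq h\}\subset L^1$. Then $\min_\eta\Psi\leq0$ is exactly \eqref{S2}.

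In both cases $\Psi$ is affine and continuous in $\eta$, and concave in $(m,E)$. The minimax theorem \cite{Fan} provides one $\eta$ with $\Psi(\eta;m,E)\leq0$ for all $(m,E)$. For $u=U+\G(\eta|_D)$ and $E=m\beta$, this reads
$$\int m(\beta\cdot\nabla u-c_q|\beta|^{q'})\leq\int m\,d\eta .$$
Taking the supremum in $\beta$ and then varying $m$, we find $|\nabla u|^q\leq\eta|_D$. So $u$ is a supersolution with $\eta_u=\eta|_D$.
\end{proof}

When $q<2$, the next lemma allows us to lower any supersolution that is not a solution.

\begin{lemma}\label{lower}
Let $1<q<2$, $b\in L^q(D,\R^N)$ and $H(z,p)=q|b(z)|^{q-1}|p|+q|p|^q$. Let $\nu\geq0$ be a nonzero diffuse measure. Then there are measures $0\leq\nu_1\leq\nu$ and $\gamma\geq0$ such that $y=\G(\nu_1-\gamma)$ satisfies
$$y\geq0,\qquad y\not\equiv0,\qquad\gamma\geq H(\cdot,\nabla y),\qquad\gamma(D)\leq\nu_1(D).$$
\end{lemma}
\begin{proof}
By Lemma \ref{pieces}\,a and \eqref{W1} there is a compact $K\subset D$ with $\nu(K)>0$ and $[\nu|_K]<\infty$. Put $\nu_1=\tau\nu|_K$, where $\tau\in(0,1)$ will be small. The constants below do not depend on $\tau$ or $k$.

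Let $H_k(z,p)=\min\{H(z,p),k|p|,k\}$. By (F1) and Schauder's theorem on the set $\{0\leq\gamma\leq k\}\subset L^1$, there is $\gamma_k$ with
$$\gamma_k=H_k(\cdot,\nabla y_k),\qquad y_k=\G(\nu_1-\gamma_k).$$
Write $\gamma_k=-\beta\cdot\nabla y_k$ with $|\beta|\leq k$, and let $m$ be as in (F2). Identity \eqref{dual} with $\phi=m-c$ and $E=m\beta$ gives
$$\int gy_k+c\,(\nu_1-\gamma_k)(D)=\int m\,d\nu_1\geq0 .$$
Since $g\geq0$ and $c\geq0$ are arbitrary, $y_k\geq0$ and $\gamma_k(D)\leq\nu_1(D)$. Along a subsequence, $\gamma_k\to\gamma$ vaguely, $y_k\to y=\G(\nu_1-\gamma)$ in $V_s$, and $\nabla y_k\to\nabla y$ a.e. Fatou's lemma gives $\gamma\geq H(\cdot,\nabla y)$. It remains to show that $y\not\equiv0$.

Let $K_1$ be a compact neighborhood of $K$ in $D$, and $K_2$ one of $K_1$. We claim that
\begin{equation}\label{loc}
\|\nabla y_k\|_{L^q(K_1)}\leq C\tau .
\end{equation}
For $z\in K_2$ and small $\rho$, average the inequality $\G\gamma_k\leq\G\nu_1$ over $Q_\rho(z)+(0,3\rho^2)$. By (F3),
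$$\rho^{2-n}\gamma_k(Q_\rho(z))\leq C\sum_{j\geq0}(2^j\rho)^{2-n}\nu_1(Q_{2^j\rho}(z)),$$
and so
$$\theta_{\gamma_k}(z,\rho)\leq C\sum_{j\geq0,\ 2^j\rho\leq1}2^{-j(q'-2)}\theta_{\nu_1}(z,2^j\rho)+C\rho^{q'-2}\tau .$$
As $q'>2$, \eqref{W1}--\eqref{W3} give $[\gamma_k|_{K_2}]\leq C\tau$. By Proposition \ref{linear}, the gradient of $\G(\nu_1-\gamma_k|_{K_2})$ has $L^q$ norm at most $C\tau$. In a fixed neighborhood of $K_1$, the function $\G(\gamma_k|_{D\setminus K_2})$, extended by zero to $t<0$, solves the homogeneous equation and is bounded by $C\tau$. By Caccioppoli's inequality its gradient has $L^2(K_1)$ norm at most $C\tau$. This proves \eqref{loc}.

Suppose that $y\equiv0$. Then $\gamma=\nu_1$, and $|\nabla y_k|\rightharpoonup0$ in $L^q(K_1)$ by \eqref{loc}. Since $|b|^{q-1}\in L^{q'}$,
$$\tau\nu(K)\leq\limsup_k\int_{K_1}\gamma_k\leq q\limsup_k\int_{K_1}\big(|b|^{q-1}|\nabla y_k|+|\nabla y_k|^q\big)\leq C\tau^q .$$
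This is false for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{duality}, every solution satisfies $\int|\nabla u|^q\geq\mathcal S(f)$. Conversely, let $\mathcal S(f)<\infty$. The set of measures $\eta$ on $D$ such that
$$\eta\geq|\nabla(U+\G\eta)|^q,\qquad\eta(D)\leq\mathcal S(f)$$
is nonempty by Lemma \ref{duality}. It is vaguely compact by (F1) and Fatou's lemma. Let $\eta$ minimize $\int\G\eta$ on this set, and put $u=U+\G\eta\in V$. If $f=Lv+\mu$, then $L(u-v)=\mu+\eta$. By Lemma \ref{auto}, $\eta$ is diffuse, and so is $\nu=\eta-|\nabla u|^q\geq0$.

Suppose that $\nu\neq0$. Apply Lemma \ref{lower} with $b=\nabla u$, and put $\eta'=\eta-\nu_1+\gamma$. Then $\eta'(D)\leq\eta(D)$, $U+\G\eta'=u-y$, and
$$\eta'\geq|\nabla u|^q+H(\cdot,\nabla y)\geq|\nabla(u-y)|^q .$$
As $\int y>0$, this contradicts minimality. Hence $u$ is a solution, and $\int|\nabla u|^q\leq\mathcal S(f)$.
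\end{proof}

\section{Construction of solutions from strict supersolutions}
Up to the end of the proof of Theorem \ref{T3} we assume $q\geq\frac n{n-1}$. We use repeatedly that, for $0<\varepsilon\leq1$,
\begin{equation}\label{young}
(1+\varepsilon/2)|b+p|^q\leq(1+\varepsilon)|b|^q+C_\varepsilon|p|^q .
\end{equation}

\subsection{Correction of small errors}
The first lemma is proved by the small data iteration of \cite[Section 4]{N1}. Its constants do not depend on $u$.

\begin{lemma}\label{correct}
For $0<\varepsilon\leq1$ there are $\tau_\varepsilon>0$ and $C_\varepsilon'$ with the following property. Let $u\in V$ satisfy
$$Lu=f+\eta+\dv R,\qquad\eta\geq(1+\varepsilon)|\nabla u|^q-e,$$
where $\eta$ is diffuse, $0\leq e\in L^1$ and $\tau:=[e]+[\,|R|^q]\leq\tau_\varepsilon$. Then there is a strict supersolution $u'$ with $\eta_{u'}=\eta+\gamma$, where $e\leq\gamma\in L^1$, and
$$\|\gamma\|_{L^1}+\|\nabla(u'-u)\|_{L^q}^q\leq C_\varepsilon'\tau .$$
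\end{lemma}
\begin{proof}
Let $\mathcal T\gamma=e+C_\varepsilon|\nabla\G(\gamma-\dv R)|^q$. By Proposition \ref{linear}, $[\mathcal T\gamma]\leq C_1(\tau+[\gamma]^q)$ with $C_1=C_1(\varepsilon)$. So for small $\tau$ the map $\mathcal T$ preserves the set $\{0\leq\gamma\in L^1:[\gamma]\leq2C_1\tau\}$. On this set, H\"older's inequality and Proposition \ref{linear} give
$$[\mathcal T\gamma_1-\mathcal T\gamma_2]\leq C(\varepsilon)\tau^{1/q'}[\gamma_1-\gamma_2].$$
The set is complete for the metric $[\gamma_1-\gamma_2]^{\min\{1,q-1\}}$, so $\mathcal T$ has a fixed point $\gamma$. By \eqref{young}, $u'=u+\G(\gamma-\dv R)$ satisfies $\eta_{u'}=\eta+\gamma\geq(1+\varepsilon/2)|\nabla u'|^q$. The bounds follow from $[\gamma]\leq2C_1\tau$.
\end{proof}

Our first application removes most of the singular part of $\eta_u$ with respect to Lebesgue measure.

\begin{lemma}\label{smooth}
Let $u$ be a strict supersolution and $\tau>0$. There is a strict supersolution $u'$ such that the singular part of $\eta_{u'}$ has mass less than $\tau$, and
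$$\|\nabla(u'-u)\|_{L^q}+|\eta_{u'}(D)-\eta_u(D)|<\tau .$$
\end{lemma}
\begin{proof}
Let $\Gamma$ be the heat kernel. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $[0,1]$ and $\Phi'=1$ on $[2,\infty)$. Then $k=\Phi(\Gamma)$ has compact support and $|\nabla k|\leq Cd(\cdot,0)^{1-n}$. The function $\Gamma-k$ is bounded, so the origin is removable for it, and
$$(\partial_t-\Delta)k=\delta_0-\psi,\qquad\psi=\Phi''(\Gamma)|\nabla\Gamma|^2\geq0,\qquad\int\psi=1 .$$
Put $k_h=h^{2-n}k(x/h,t/h^2)$ and $\psi_h=h^{-n}\psi(x/h,t/h^2)$. Both vanish for $t<0$.

Apply Lemma \ref{pieces}\,a to the singular part of $\eta_u$, and let $\nu$ be its restriction to the compact set obtained. For small $h$, the function $w=-k_h*\nu$ has compact support in $D$, and $|\nabla w|\leq C\I^{Ch}\nu$. By \eqref{wolff}, $\|\nabla w\|_{L^q}\to0$ as $h\to0$. For fixed $h_0$, Lemma \ref{riesz} and \eqref{W1} then give
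$$\limsup_{h\to0}\,[\,|\nabla w|^q]^{q-1}\leq C(\sup\W^{8h_0}\nu)^q .$$
Letting $h_0\to0$, we see that $[\,|\nabla w|^q]\to0$. Now
$$L(u+w)=f+\eta+\dv((I-A)\nabla w),\qquad\eta=\eta_u-\nu+\psi_h*\nu .$$
We have $\eta(D)=\eta_u(D)$. Since $\nu$ is singular, \eqref{young} gives
$$\eta\geq(1+\varepsilon)|\nabla u|^q\geq(1+\varepsilon/2)|\nabla(u+w)|^q-C_\varepsilon|\nabla w|^q .$$
It remains to apply Lemma \ref{correct} to $u+w$ with $h$ small.
\end{proof}

\subsection{Concentrated perturbations}
The basic perturbation converts a fixed fraction of a constant source $a$ into the term $|\nabla w|^q$. We write $Q_\ell=Q_\ell(0)$ and $|z|=d(z,0)$.

\begin{lemma}\label{wave}
There are $\kappa\in(0,1)$ and $C$, depending only on $N,q,\Lambda_1,\Lambda_2$, with the following property. Let $A_0$ be a constant matrix with ellipticity constants $\Lambda_1,\Lambda_2$, let $L_0=\partial_t-\dv(A_0\nabla\,\cdot)$, and let $a>0$. For all small $\ell$ there are a function $w$, compactly supported in $Q_\ell$, with $w,\nabla w,L_0w$ bounded, and a nonincreasing function $\omega$ of $|z|$, vanishing outside $Q_\ell$, such that:
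\begin{description}
\item[a.] $2^{q+1}|\nabla w|^q\leq\omega\leq L_0w+a$ in $Q_\ell$;
\item[b.] $\int\omega\leq a|Q_\ell|$, $\int|\nabla w|\leq Ca\ell|Q_\ell|$, and $\omega\leq Ca$ outside $Q_{\ell/2}$;
\item[c.] $\int|\nabla w|^q\geq\kappa a|Q_\ell|$;
\item[d.] if $0\leq\lambda\leq\omega$ and $\int\lambda\leq\xi a|Q_\ell|$ with $\xi\leq1$, then $\sup\W^\ell\lambda\leq C\xi^{(q-1)/n}$.
\end{description}
\end{lemma}
\begin{proof}
Put $\alpha=n-(n-1)q\leq0$ and $M=a\ell^n/C_2$. The constants $C_1,C_2\geq1$ are chosen below. Define
$$g=(r+|z|)^{1-n},\qquad\omega=C_1(Mg)^q\chi_{Q_\ell},$$
with $r\in(0,\ell)$ such that $\int\omega=M$. Such an $r$ exists for small $\ell$. Indeed, for $r=\ell$ we have $\int\omega\leq CC_1a^{q-1}\ell^qM$, while $\int\omega\to\infty$ as $r\to0$ because $\alpha\leq0$.

Let $z\in Q_\ell$ and $\sigma=r+|z|$. On $Q_{\sigma/2}$ we have $\omega\geq c\,\omega(z)$, so
\begin{equation}\label{om}
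\omega(z)\leq CM\sigma^{-n}.
\end{equation}
On $Q_{\sigma/2}(z)$ we have $\omega\leq C\omega(z)$. Let $\Gamma_0$ be the fundamental solution of $L_0$, and $w_0=\Gamma_0*\omega$. We split the convolution at distance $\sigma/2$ from $z$ and use $\Gamma_0\leq C|\cdot|^{2-n}$, $|\nabla\Gamma_0|\leq C|\cdot|^{1-n}$. This gives
\begin{equation}\label{w0}
0\leq w_0(z)\leq CM\sigma^{2-n},\qquad|\nabla w_0(z)|\leq CM\sigma^{1-n}.
\end{equation}
Let $w=\chi w_0$, where $\chi\in C_c^\infty(Q_\ell)$ is a standard cutoff equal to $1$ on $Q_{\ell/2}$. Then
$$|\nabla w|\leq C_3Mg,\qquad|L_0w-\omega|\leq C_3M\ell^{-n},$$
with $C_3\geq1$ independent of $C_1$ and $C_2$. The choice $C_1=2^{q+1}C_3^q$, $C_2=C_3$ gives \textbf{a} and \textbf{b}.

To prove \textbf{c}, define $\rho_0$ by $\int_{Q_{\rho_0}}\omega=M/2$, and put $\rho_j=2^j\rho_0$. For each $\epsilon>0$ the integral of $\omega$ outside $Q_{\epsilon\ell}$ is at most $C(\epsilon)a^{q-1}\ell^qM$. Hence $\rho_0/\ell\to0$ as $\ell\to0$. Let $2\rho_j^2<t<4\rho_j^2$. The explicit form of $\Gamma_0$ shows that
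$$w_0(x,t)\geq c_1M\rho_j^{2-n}\quad\text{for }\rho_j<|x|_\infty<2\rho_j .$$
By \eqref{w0}, there is a constant $B\geq2$ such that, if $\rho_j\leq\ell/(4B)$,
$$w_0(x,t)\leq\tfrac12c_1M\rho_j^{2-n}\quad\text{for }B\rho_j<|x|_\infty<2B\rho_j .$$
For these $j$ we have $w=w_0$ on the set $\{\rho_j<|x|_\infty<2B\rho_j,\ 2\rho_j^2<t<4\rho_j^2\}$. By the spatial Poincar\'e inequality, the integral of $|\nabla w|^q$ over this set is at least $cM^q\rho_j^\alpha$. The sets have bounded overlap, so
$$\int|\nabla w|^q\geq cM^q\sum_{\rho_j\leq\ell/(4B)}\rho_j^\alpha\geq cM^q\sum_{\rho_j\leq\ell}\rho_j^\alpha\geq c\int_{Q_\ell\setminus Q_{\rho_0}}\omega=\frac{cM}2 .$$
In the second inequality we used that the terms are nonincreasing, that the first sum is not empty, and that a bounded number of terms is added.

Finally, let $\lambda$ be as in \textbf{d}. By \eqref{om}, for all $z$ and $\rho$,
$$\lambda(Q_\rho(z))\leq CM\min\{(\rho/r)^n,\xi\}\leq CM\xi^{1/n}\min\{\rho/r,1\}^{n-1}.$$
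Since $(q'-n)(q-1)=\alpha$ and $(n-1)(q-1)+\alpha=1$, it follows that
$$\W^\ell\lambda\leq C\xi^{\frac{q-1}n}M^{q-1}\Big(r^\alpha+\int_r^\ell\rho^\alpha\frac{d\rho}\rho\Big)\leq C\xi^{\frac{q-1}n}M^{q-1}\int_{Q_\ell}g^q .$$
As $M^{q-1}\int_{Q_\ell}g^q=1/C_1$, this proves \textbf{d}.
\end{proof}

\subsection{The iteration}
The \emph{defect} of a supersolution is $\df(u)=\eta_u(D)-\int|\nabla u|^q\geq0$. It vanishes exactly for solutions.

\begin{proposition}\label{step}
Let $u$ be a strict supersolution and $\tau>0$. There is a strict supersolution $u'$ with
\begin{gather*}
\df(u')\leq(1-\kappa/10)\df(u),\qquad\|\nabla(u'-u)\|_{L^q}^q\leq C\df(u),\\
\|\nabla(u'-u)\|_{L^1}+|\eta_{u'}(D)-\eta_u(D)|\leq\tau .
\end{gather*}
\end{proposition}
\begin{proof}
We may assume $\df(u)>0$. By Lemma \ref{smooth}, it is enough to treat the case where the singular part of $\eta_u$ has mass less than $\df(u)/4$, provided we obtain any factor larger than $1-\kappa/9$ in the first inequality.

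Put $b=\nabla u$. Choose $\varepsilon\leq1$ so small that $\eta_u\geq(1+\varepsilon)|b|^q$ and $\varepsilon\int|b|^q\leq\df(u)/4$. Let $\nu\geq0$ be the density of the absolutely continuous part of $\eta_u-(1+\varepsilon)|b|^q$. Then
$$\tfrac12\df(u)\leq\int\nu\leq\df(u).$$
Fix $a_*$ with $\int\min\{\nu,a_*\}\geq\frac12\int\nu$. Let $0<\xi<\frac12$. Below, $o(1)$ refers to $\xi\to0$ with $u$, $\varepsilon$ and $a_*$ fixed.

\medskip\noindent\textbf{Step 1. Choice of the boxes.} Let $z_0\in\Omega\times(0,T)$ be a Lebesgue point of $A$, $b$ and $\nu$ with $\nu(z_0)>0$. Let $w$ and $\omega$ be given by Lemma \ref{wave} for $A_0=A(z_0)$ and $a=\min\{\nu(z_0),a_*\}$, translated to $Q=Q_\ell(z_0)$. Put
$$\lambda_Q=|A-A_0|^q|\nabla w|^q+\min\{|b|,|\nabla w|\}^q\leq C\omega .$$
With $b_0=|b(z_0)|+1$ and $\vartheta=|A-A_0|^q+\chi_{\{|b|>b_0\}}$, we have $\lambda_Q\leq\vartheta\omega+b_0^{q-1}|\nabla w|$. The level sets of $\omega$ are boxes centered at $z_0$, so
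$$\int\lambda_Q\leq\Big(\sup_{\rho\leq\ell}\fint_{Q_\rho(z_0)}\vartheta+Cb_0^{q-1}\ell\Big)a|Q| .$$
Consequently, for all small $\ell$,
\begin{equation}\label{good}
\ell\leq\xi,\qquad Q\subset\Omega\times(0,T),\qquad\int\lambda_Q\leq\xi a|Q|,\qquad\int_Q|\nu-\nu(z_0)|\leq\xi a|Q| .
\end{equation}
By Vitali's covering theorem there are finitely many disjoint boxes $Q^i=Q_{\ell_i}(z_i)$ satisfying \eqref{good}, with associated $a_i,A_i,L_i,w_i$, such that $\sum_i\int_{Q^i}\min\{\nu,a_*\}\geq\frac13\int\nu$. The last inequality in \eqref{good} gives
$$\tfrac29\int\nu\leq\sum_ia_i|Q^i|\leq2\int\nu .$$
Put $p=\sum_i\nabla w_i$. By Lemma \ref{wave},
\begin{equation}\label{p}
\tfrac\kappa9\df(u)\leq\int|p|^q\leq2\df(u),\qquad\int|p|=o(1).
\end{equation}

\noindent\textbf{Step 2. The errors are small.} We claim that
$$\lambda:=\sum_i\big(\lambda_{Q^i}+(a_i-\nu)_+\chi_{Q^i}\big)\quad\text{satisfies}\quad[\lambda]=o(1).$$
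By \eqref{good}, $\int\lambda\leq4\xi\int\nu$. Fix $z$ and $\rho$. The boxes with $\ell_i\leq2\rho$ that meet $Q_\rho(z)$ lie in $Q_{5\rho}(z)$, so together they contribute at most $Ca_*\rho^n$ to $\lambda(Q_\rho(z))$. If $\ell_i>2\rho$ and $z\notin Q^i$, then $Q_\rho(z)$ misses $Q_{\ell_i/2}(z_i)$, and so $\lambda\leq Ca_*$ on $Q_\rho(z)\cap Q^i$. At most one box, say $Q^j$, contains $z$. Hence
$$\lambda(Q_\rho(z))\leq\min\Big\{Ca_*\rho^n,\,4\xi\int\nu\Big\}+\chi_{\{\rho<\ell_j\}}\lambda_{Q^j}(Q_\rho(z)),$$
where the last term is omitted if there is no such box. The contribution of the first term to $\W^1\lambda(z)$ is $o(1)$ by dominated convergence. That of the second is $o(1)$ by Lemma \ref{wave}\,d. Both bounds are uniform in $z$, which proves the claim.

\medskip\noindent\textbf{Step 3. The new supersolution.} The function $\tilde u=u+\sum_iw_i$ satisfies
$$L\tilde u=f+\eta+\dv R,\qquad\eta=\eta_u+\sum_iL_iw_i,\qquad R=\sum_i(A_i-A)\nabla w_i .$$
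Here $|R|^q\leq\lambda$, and $\eta(D)=\eta_u(D)$ because the $w_i$ have compact support. Using \eqref{young} when $|p|\leq|b|$, and the triangle inequality otherwise, we find
$$(1+\varepsilon/2)|b+p|^q\leq(1+\varepsilon)|b|^q+2^{q+1}|p|^q+C_\varepsilon\min\{|b|,|p|\}^q .$$
Together with Lemma \ref{wave}\,a this gives
$$\eta\geq(1+\varepsilon)|b|^q+\nu+2^{q+1}|p|^q-\sum_ia_i\chi_{Q^i}\geq(1+\varepsilon/2)|\nabla\tilde u|^q-(C_\varepsilon+1)\lambda .$$
By Step 2 and Lemma \ref{correct}, for small $\xi$ there is a strict supersolution $u'$ with
$$\|\nabla u'-b-p\|_{L^q}=o(1),\qquad\eta_{u'}(D)=\eta_u(D)+o(1).$$
By \eqref{p}, $|p|\rightharpoonup0$ in $L^q$ and $|p|^{q-1}\rightharpoonup0$ in $L^{q'}$. Since
$$\big||b+p|^q-|b|^q-|p|^q\big|\leq C\big(|b|^{q-1}|p|+|b||p|^{q-1}\big),$$
we conclude that
$$\df(u')=\df(u)-\int|p|^q+o(1)\leq(1-\kappa/9)\df(u)+o(1).$$
The other two inequalities follow from \eqref{p} when $\xi$ is small.
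\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{a.} Let $\tau>0$. Starting from $v_0=v$, let $v_{k+1}$ be obtained from $v_k$ by Proposition \ref{step} with tolerance $2^{-k-1}\tau$. The defects decay geometrically, and hence so do the norms $\|\nabla(v_{k+1}-v_k)\|_{L^q}$. Thus $v_k$ converges strongly in $V$ to some $u$. The measure $Lv_k-f-|\nabla v_k|^q$ is nonnegative and has mass $\df(v_k)\to0$. Therefore $u$ is a solution, and
$$\|\nabla(u-v)\|_{L^1}\leq\tau,\qquad\Big|\int|\nabla u|^q-\eta_v(D)\Big|\leq\tau .$$
Letting $\tau\to0$ gives the required sequence.

If $v$ is not a solution, this sequence takes infinitely many values. If $v$ is a solution, strictness forces $v=0$ and $f=0$. In that case Lemma \ref{correct}, with $u=0$, $\eta=0$, $R=0$ and a small constant $e>0$, gives a strict supersolution that is not a solution. So there are always infinitely many solutions.

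\textbf{b.} If solutions $u_j$ converge weakly to $v$, then $|\nabla u_j|^q=Lu_j-f$ is bounded in $L^1$ and converges vaguely to $Lv-f$. By convexity, $v$ is a supersolution. Conversely, let $v$ be a supersolution, and let $v^*$ be a strict one with constant $\varepsilon$. Lemma \ref{auto}, applied to $v-v^*$, shows that $\eta_v$ is diffuse. For $0<\tau<1$, H\"older's inequality shows that $v^\tau=(1-\tau)v+\tau v^*$ satisfies
$$|\nabla v^\tau|^q\leq\big(1-\tau+\tau(1+\varepsilon)^{1-q'}\big)^{q-1}\eta_{v^\tau}.$$
So $v^\tau$ is strict. The masses $\eta_{v^\tau}(D)$ are bounded, and we conclude by \textbf{a} and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Statement \textbf{a} follows from Lemma \ref{duality}\,b. For \textbf{b}, the same lemma gives a supersolution $v$ with $\eta_v\in L^1$. The case $\lambda=0$ is trivial. For $0<\lambda<1$,
$$L(\lambda v)-\lambda f=\lambda\eta_v\geq\lambda^{1-q}|\nabla(\lambda v)|^q,$$
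so $\lambda v$ is a strict supersolution for the datum $\lambda f$. If $q\geq2$, apply Theorem \ref{T3}. If $q<2$, apply Lemma \ref{duality}\,a and Theorem \ref{T1}.
\end{proof}

\begin{remark}\label{example}\rm
Condition \eqref{S} cannot replace \eqref{S2} in the parabolic problem when $q>2$. Let $Z\subset\Omega$ be compact and nowhere dense with $|Z|>0$, and let $f=-\lambda\chi_Z\otimes\delta_{\{t=0\}}$ with $\lambda>0$.

Write $\chi_Z=\sum\sigma_j$ with $\sigma_j\in C_c^\infty(\Omega)$ and $\sum\|\sigma_j\|_{L^1}<\infty$. For small $t_j$, the series $v=\sum\sigma_j(x)(1-t/t_j)_+$ converges in $V$, and $Lv+\dv(A\nabla v)-\chi_Z\otimes\delta_{\{t=0\}}\in L^1$. Thus $f\in\mathcal D_q$. Since $0$ is a supersolution, $\mathcal S(f)<\infty$.

Suppose that $u$ is a solution. It solves a linear problem with $L^1$ data, so $u\in C([0,T];L^1(\Omega))$ and $u(0)=-\lambda\chi_Z$. Take $0\leq\psi\in C_c^\infty(B_1)$ with $\int\psi^{q'}=1$, and a point $y\notin Z$ near $Z$. For small $r$ and $t$, put $\rho=(r^2+t)^{1/2}$ and $\varphi=\rho^{-N}\psi^{q'}((x-y)/\rho)$. Then $\varphi_t=-\dv((x-y)\varphi)/(2\rho^2)$, and Young's inequality gives
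$$\frac d{dt}\int u\varphi\,dx\geq\int\Big(|\nabla u|^q\varphi-C|\nabla u|\big(\varphi/\rho+|\nabla\varphi|\big)\Big)dx\geq-Ct^{-q'/2}.$$
As $q'<2$, we may integrate in time and let $r\to0$:
$$\int u(x,t)\,t^{-N/2}\psi^{q'}\Big(\frac{x-y}{\sqrt t}\Big)dx\geq-Ct^{1-q'/2}.$$
By continuity in $y$, this also holds for $y\in Z$. Letting $t\to0$ gives $u(0)\geq0$ a.e. on $Z$, a contradiction.
\end{remark}

\section{Stationary Riccati type equations}
\begin{proof}[Proof of Theorem \ref{T4}]
We first check the linear facts. With $n=N\geq3$, (F1) and (F3) are classical, the latter without the time shift; see \cite{GT,GW}. For (F2) see \cite{Dr}. The unweighted solvability and uniqueness statements in (F4) are in \cite{BW}.

For the weighted estimate, let $u=\G(\dv R)$ and $\omega=(1+|x-x_0|_\infty/\rho)^{1-N}$, and let $\|\cdot\|_\omega$ be the norm of $L^q(\Omega,\omega\,dx)$. We have $(\partial_t+L)(tu)=\dv(tR)+u$. So \cite[Theorem 3.1]{CK}, with a weight independent of $t$, gives
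$$\|\nabla u\|_\omega\leq C\|R\|_\omega+C\|u\|_\omega .$$
For every $\epsilon>0$ we have $|u|\leq C\epsilon\mathcal M(\nabla u)+C(\epsilon)\|u\|_{L^1}$ a.e., where $\mathcal M$ is the Hardy--Littlewood maximal operator. Also $\|u\|_{L^1}\leq C\|R\|_{L^q}$, and $\int_\Omega\omega\leq C\inf_\Omega\omega$ by the $\mathbf A_1$ property. Taking $\epsilon$ small, we get $\|\nabla u\|_\omega\leq C\|R\|_\omega$. A measure $\mu$ can be written as $\dv R$ with $|R|\leq C\I^1\mu+C\|\mu\|$, by means of its Newtonian potential. Hence \eqref{weighted} holds with $\I^1\mu+\|\mu\|$ in place of $\mathcal M_1\mu$, which is all that Proposition \ref{linear} uses.

The proofs of Theorems \ref{T1}--\ref{T3} now apply with the time variable deleted. In Lemma \ref{smooth}, $\Gamma$ is the Newtonian kernel. In Lemma \ref{wave} one uses $c|x|^{2-N}\leq\Gamma_0\leq C|x|^{2-N}$ and the annuli $\{\rho_j<|x|_\infty<2B\rho_j\}$, which still have bounded overlap.

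The hypothesis $n-q'<N$ of Lemma \ref{auto} now holds for every $q>1$. So Theorem \ref{T3}\,b needs no upper bound on $q$. For the same reason, if $f\in\mathcal D_q$ and $\mathcal S(f)<\infty$, the supersolution $v$ given by Lemma \ref{duality}\,a has diffuse $\eta_v$. Then $\lambda v$ is a strict supersolution for $\lambda f$ when $0<\lambda<1$, and we conclude as in the proof of Theorem \ref{T2}. The necessity of $\mathcal S(f)<\infty$ is contained in Lemma \ref{duality}\,a.
\end{proof}

\end{document}
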